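\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Questions}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Wcal}{\mathcal{W}}
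\newcommand{\tc}{\mathbf{t}}
\newcommand{\fc}{\mathbf{f}}

\begin{document}
\title{Wide subcategories and the tame--wild dichotomy for bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue for bricks of Drozd's tame--wild theorem is false, and we determine by how much it can fail. If a finite dimensional algebra over an algebraically closed field is not strictly wild, then its bricks of dimension $d$ depend on at most $\log_2 d$ parameters, and its stable modules on at most one. For every $n$, the first bound is attained in dimension $2^n$ by an algebra with two simple modules. The proof attaches torsion pairs to a family of bricks and studies the wide subcategories obtained from them by the Ingalls--Thomas construction.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$. By Drozd's theorem \cite{Dr,CB}, either the indecomposable $\Lambda$-modules of each dimension lie in finitely many one-parameter families, or $\Lambda$ is wild. Both alternatives have a version for \emph{bricks}, the modules with endomorphism ring $k$. The algebra is \emph{brick-tame} if its bricks of each dimension lie in finitely many one-parameter families. It is \emph{strictly wild} if the finite dimensional $k\la x,y\ra$-modules embed in $\lmod\Lambda$ by an exact and fully faithful functor. These two properties exclude each other.

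\smallskip
{\bf Question:} Is every finite dimensional algebra either brick-tame or strictly wild?
\smallskip

The answer is yes for tame algebras and for hereditary algebras. Bodnarchuk and Drozd \cite{BD} studied brick-tameness and exhibited a class of wild matrix problems which are brick-tame. Carroll and Chindris \cite{CC} investigated the moduli spaces of brick-tame algebras, which they call Schur-tame. The recent progress on the brick versions of the Brauer--Thrall conjectures \cite{MP1,MP2,Sch} concerns the existence of one-parameter families of bricks. To our knowledge, it has remained open what a family with two or more parameters implies.

We answer the question in the negative and find the statement that replaces it. Write $\mu_\Lambda(d)$ for the number of parameters of the bricks of dimension $d$. The growth of this function has a gap.

\medskip
{\bf Theorem A} (Theorem~\ref{thm:gap})
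{\it Exactly one of the following statements holds.
\begin{itemize}
\item[(i)] $\mu_\Lambda(d)\le\log_2 d$ for all $d\geq 1$.
\item[(ii)] $\Lambda$ is strictly wild, and there is $m$ such that $\mu_\Lambda(mn)\ge n^2+1$ for all $n\ge1$.
\end{itemize}}
\medskip

For the bricks which are stable in the sense of King \cite{Ki}, a second parameter already forces strict wildness.

\medskip
{\bf Theorem B} (Theorem~\ref{thm:stable})
{\it If $\Lambda$ is not strictly wild, then every moduli space of stable $\Lambda$-modules has dimension at most one.}
\medskip

For arbitrary bricks the logarithm cannot be improved.

\medskip
{\bf Theorem C} (Theorem~\ref{thm:examples})
{\it For every $n\ge2$ there is an algebra $\Lambda_n$ with two simple modules such that $\mu_{\Lambda_n}(2^n)=n$ and $\mu_{\Lambda_n}(d)\le n$ for all $d$. In particular, $\Lambda_n$ is neither brick-tame nor strictly wild.}
\medskip

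Our method comes from the work of Angeleri H\"ugel and Sentieri \cite{AS}. They apply the operators $\alpha$ and $\beta$ of Ingalls and Thomas \cite{IT} to torsion pairs which need not be functorially finite. They describe the resulting wide subcategories as generalized perpendicular categories, and they relate the vanishing of $\beta$ to locally maximal torsion classes and to large bricks. A guiding example in \cite{AS} is the torsion pair cogenerated by the generic Kronecker module, together with the chains of bricks that Ringel \cite{Ri2} found inside this module.

We show that, unless $\Lambda$ is strictly wild, every family of bricks reproduces this example. Let $\tc$ consist of the modules with no nonzero map to a general member of the family, and let $\fc$ be the corresponding torsionfree class. The modules which are Hom-orthogonal to a general member form a wide subcategory $\Wcal\subseteq\alpha(\tc)$, whereas $\beta(\fc)=0$. Consequently $\fc$ has arbitrarily large simple objects. We cut such an object down by taking kernels of maps to simple objects of $\Wcal$. If the latter moved in two parameters, each cut would leave a parameter behind, and we would obtain modules of bounded dimension with arbitrarily many parameters. Hence the composition factors in $\Wcal$ of a general member move in a single parameter. Fixing this parameter and repeating the argument at least halves the length each time.

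\bigskip
{\bf Structure of the paper.} Section 2 contains preliminaries on parameters, strict wildness and fields of definition. The category $\Wcal$ is constructed in Section 3, and Section 4 deals with the simple objects of $\fc$. Theorems A and B are proved in Section 5. Section 6, which is independent of Sections 3--5, gives the algebras of Theorem C and ends with two questions.

\bigskip
{\bf Notation.} Modules are finite dimensional left modules, and subcategories are full and closed under isomorphisms. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. For a torsion class $\tc$ and a torsionfree class $\fc$ we put
\begin{align*}
\alpha(\tc)&=\{N\in\tc\mid \ker g\in\tc\text{ for all } g\colon T\to N\text{ with }T\in\tc\},\\
\beta(\fc)&=\{N\in\fc\mid \coker g\in\fc\text{ for all } g\colon N\to F\text{ with }F\in\fc\}.
\end{align*}
Both are wide subcategories, see \cite[Proposition 2.12]{IT} and \cite[Section 3]{AS}.

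\section{Families of bricks}

Let $\rep(\Lambda,d)$ be the affine variety of $\Lambda$-module structures on $k^d$. Its $\GL_d$-orbits are the isomorphism classes of modules. The dimensions of $\Hom$ and $\Ext^1$ are upper semicontinuous on products of such varieties. In particular the bricks form an open subset $\br(\Lambda,d)$, in which every orbit has dimension $d^2-1$.

\begin{de}
We put $\mu_\Lambda(d)=\dim\br(\Lambda,d)-d^2+1$, and $\mu_\Lambda(d)=0$ if there are no bricks of dimension $d$. A \emph{family} of bricks is a morphism of varieties $Y\to\br(\Lambda,d)$.
\end{de}

\begin{rem}\label{rem:count}
The fibres of the induced map $\GL_d\times Y\to\br(\Lambda,d)$ give two estimates. If each isomorphism class occurs on a subset of $Y$ of dimension at most $c$, then $\mu_\Lambda(d)\ge\dim Y-c$. If finitely many families with $\dim Y\le n$ meet all isomorphism classes, then $\mu_\Lambda(d)\le n$. Thus a brick-tame algebra satisfies $\mu_\Lambda(d)\le1$ for all $d$.
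\end{rem}

A \emph{star} consists of six pairwise Hom-orthogonal bricks $N,B_1,\dots,B_5$ such that either $\Ext^1(B_i,N)\ne0$ for all $i$, or $\Ext^1(N,B_i)\ne0$ for all $i$. The next lemma is standard.

\begin{lem}\label{lem:wild}
(1) If $\lmod\Lambda$ contains a star, then $\Lambda$ is strictly wild.

(2) If $\Lambda$ is strictly wild, there is $m$ such that $\mu_\Lambda(mn)\ge n^2+1$ for all $n\ge 1$.
\end{lem}

\begin{proof}
Let $Q$ be a finite quiver in which every vertex is a source or a sink. Suppose we are given pairwise Hom-orthogonal bricks $N_i$ indexed by its vertices, and linearly independent elements of $\Ext^1(N_i,N_j)$ indexed by the arrows $i\to j$. After choosing cocycles, a representation $V$ of $Q$ determines an extension
\[
0\to\bigoplus_{j\text{ sink}}N_j\otimes V_j\to E(V)\to\bigoplus_{i\text{ source}}N_i\otimes V_i\to0 .
\]
The functor $E$ is exact and fully faithful \cite[Section 1]{Ri1}, and it induces morphisms between the varieties of representations.

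(1) A star gives such a functor for a five-subspace quiver. This quiver is wild, and wild path algebras are strictly wild \cite[Chapter XIX]{SS}.

(2) Two non-isomorphic simple $k\la x,y\ra$-modules of dimension two have a four-dimensional $\Ext^1$. An exact fully faithful functor is injective on $\Ext^1$. So there are Hom-orthogonal bricks $N,N'$ with $\dim\Ext^1(N,N')\ge3$, and we obtain a functor $E$ for the quiver with three parallel arrows. The bricks of dimension vector $(n,n)$ over this quiver form a variety of dimension $3n^2$, with orbits of dimension $2n^2-1$. Now apply Remark~\ref{rem:count}, with $m=\dim N+\dim N'$.
\end{proof}

It will be convenient to count parameters by transcendence degrees. Fix an algebraically closed extension $\Omega$ of $k$ of countably infinite transcendence degree, and put $\Lambda_\Omega=\Lambda\otimes_k\Omega$. We call a subfield of $\Omega$ \emph{small} if it is algebraically closed, contains $k$, and has finite transcendence degree over $k$. A $\Lambda_\Omega$-module is \emph{defined over} a small field $L$ if, in some basis, $\Lambda$ acts by matrices over $L$. The simple $\Lambda_\Omega$-modules are defined over $k$.

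The group $\Aut(\Omega/k)$ acts on $\Lambda_\Omega$-modules through the matrix entries. This action preserves exact sequences, dimension vectors, and the dimensions of $\Hom$ and $\Ext^1$.

\begin{lem}\label{lem:field}
Let $N$ be a $\Lambda_\Omega$-module.

(1) There is a least small field $k\la N\ra$ over which $N$ is defined.

(2) If $N$ is not defined over a small field $L$, then it has infinitely many pairwise non-isomorphic conjugates under $\Aut(\Omega/L)$.

(3) Let $Z\neq\emptyset$ be an open subset of $\br(\Lambda,d)$. Then there is an $\Omega$-point $B$ of $Z$ such that $k\la B\ra$ has transcendence degree at least $\dim Z-d^2+1$ over $k$.
\end{lem}

\begin{proof}
Let $Y$ be the orbit closure of $N$. By Weil's theorem \cite[Chapter III]{La}, $Y$ has a least field of definition $k_0\supseteq k$. This field is finitely generated over $k$, and $\sigma\in\Aut(\Omega/k)$ preserves $Y$ if and only if it fixes $k_0$ pointwise. Hence $\sigma N\cong N$ if and only if $\sigma$ fixes $k_0$ pointwise.

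Let $k\la N\ra$ be the algebraic closure of $k_0$. The $k\la N\ra$-points are dense in $Y$, so one of them lies in the orbit, and $N$ is defined over $k\la N\ra$. If a small field $L$ does not contain $k_0$, then some element of $k_0$ is transcendental over $L$ and has an infinite orbit under $\Aut(\Omega/L)$. This proves (1) and (2).

For (3), take a point $B$ of $Z$ whose coordinates have transcendence degree $\dim Z$ over $k$. It lies on its orbit closure, which is defined over $k\la B\ra$ and has dimension $d^2-1$. So its coordinates have transcendence degree at most $d^2-1$ over $k\la B\ra$.
\end{proof}

For a small field $L$, we denote by $L\la N_1,\dots,N_r\ra$ the least small field containing $L$ over which all $N_i$ are defined. We write $\td(N/L)$ for the transcendence degree of $L\la N\ra$ over $L$. Counting matrix entries, we get
\begin{equation}\label{eq:bound}
\td(N/L)\le \dim\Lambda\cdot(\dim N)^2 .
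\end{equation}

\begin{de}
Fix a small field $L$ and a $\Lambda_\Omega$-module $B$. A \emph{copy} of $B$ is a conjugate of $B$ under $\Aut(\Omega/L)$. A copy $B'$ is \emph{generic} over a small field $L'\supseteq L$ if $\td(B'/L')=\td(B/L)$. For a module $N$ we put
\begin{align*}
h_B(N)&=\min\dim\Hom(N,B'),& e_B(N)&=\min\dim\Ext^1(N,B'),\\
h^*_B(N)&=\min\dim\Hom(B',N),& e^*_B(N)&=\min\dim\Ext^1(B',N),
\end{align*}
where $B'$ runs through the copies of $B$.
\end{de}

Represent $B$ by a point with coordinates in $k\la B\ra$, and let $X$ be the locus of this point over $L$. It is a geometrically irreducible variety of dimension $\td(B/L)$. The copies of $B$ generic over $L'$ are given by the points of $X$ which are generic over $L'$. In particular they exist, and every nonempty open subset of $X$ contains one. By semicontinuity, \emph{all four minima are attained at every copy which is generic over $L\la N\ra$.}

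Given an exact sequence $0\to N'\to N\to N''\to0$, we can choose a copy generic over $L\la N',N,N''\ra$. The long exact sequences then show that the four functions are subadditive, that $h_B(N'')\le h_B(N)$ and $h_B^*(N')\le h_B^*(N)$, and that
\begin{align}
h_B(N')&\le h_B(N)+e_B(N''),\label{eq:a}\\
h_B^*(N'')&\le h_B^*(N)+e_B^*(N'),\label{eq:b}\\
e_B^*(N')&\le h_B^*(N'')+e_B^*(N).\label{eq:c}
\end{align}

\section{The wide subcategory of a family}

In this section and the next, we assume that $\Lambda$ is not strictly wild, and all modules are $\Lambda_\Omega$-modules. The stars with prescribed dimensions form a constructible set defined over $k$. It has no $k$-points by Lemma~\ref{lem:wild}, so \emph{there is no star in $\lmod{\Lambda_\Omega}$.}

We fix a small field $L$ and a brick $B$ which is not defined over $L$. We omit the index $B$ from the four functions above.

\begin{de}\label{de:W}
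We put
\[
\tc=\{N\mid h(N)=0\},\qquad \fc^*=\{N\mid h^*(N)=0\},\qquad \Wcal=\Wcal(B,L)=\tc\cap\fc^* .
\]
Then $\tc$ is a torsion class and $\fc^*$ is a torsionfree class. We denote by $\fc$ the torsionfree class corresponding to $\tc$. All these classes are stable under $\Aut(\Omega/L)$.
\end{de}

\begin{ex}
Let $B$ be a simple regular Kronecker module with transcendental parameter. Then $\tc$ consists of the modules without preprojective summands, $\fc$ of the preprojective modules, and $\Wcal$ of the regular modules.
\end{ex}

The first part of the next lemma is a known fact on general bricks, cf.~\cite{GLS}.

\begin{lem}\label{lem:basic}
(1) Every copy of $B$ lies in $\Wcal$.

(2) $0\ne\fc\subseteq\fc^*$.
\end{lem}

\begin{proof}
(1) It suffices to consider $B$ itself. Suppose $h(B)\ne0$. Then $\Hom(B,B_y)\neq0$ for the module $B_y$ at every point $y$ of the locus $X$. Near the point $B$ these spaces are one-dimensional, so they form a line bundle. A local section through $\mathrm{id}_B$ is invertible near $B$. Hence $B$ is isomorphic to a copy which is generic over $L\la B\ra$. This gives $\td(B/L)=0$, a contradiction. In the same way $h^*(B)=0$.

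(2) Since $B\in\tc$, we have $\Hom(B,\fc)=0$, so $\fc\subseteq\fc^*$. A simple submodule of $B$ is defined over $k$ and therefore embeds in every copy of $B$. It is not in $\tc$, so it lies in $\fc$.
\end{proof}

We now show that $\Wcal$ is a perpendicular category. The formula for $\Wcal$ in the next statement is the one that characterizes wide intervals of torsion classes in \cite{AP}.

\begin{prop}\label{prop:wide}
Every $N\in\Wcal$ satisfies $e(N)=e^*(N)=0$. Moreover $\Wcal=\alpha(\tc)\cap\beta(\fc^*)$, so $\Wcal$ is a wide subcategory.
\end{prop}

\begin{proof}
We use induction on $\dim N$. Assume first that $N$ is a brick. Choose copies $B_1,\dots,B_5$ of $B$ with $B_i$ generic over $L\la N,B_1,\dots,B_{i-1}\ra$. By Lemma~\ref{lem:basic}, the six bricks $N,B_1,\dots,B_5$ are pairwise Hom-orthogonal. They do not form a star, so $e(N)=e^*(N)=0$.

If $N\neq0$ is not a brick, let $I$ be the image of a nonzero non-invertible endomorphism. It is both a quotient and a submodule of $N$, so $I\in\Wcal$. By induction $e(I)=e^*(I)=0$. Then $N/I\in\Wcal$ by \eqref{eq:b}, and the claim for $N$ follows from induction and subadditivity.

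Now let $g\colon T\to N$ be a map with $T\in\tc$ and $N\in\Wcal$. Its image lies in $\Wcal$, and \eqref{eq:a} gives $h(\ker g)\le h(T)+e(\im g)=0$. Thus $\Wcal\subseteq\alpha(\tc)$. Dually, \eqref{eq:b} gives $\Wcal\subseteq\beta(\fc^*)$. Conversely, $\alpha(\tc)\cap\beta(\fc^*)\subseteq\tc\cap\fc^*=\Wcal$.
\end{proof}

So $\Wcal$ is an abelian length category. Its simple objects are pairwise Hom-orthogonal bricks, and they are permuted by $\Aut(\Omega/L)$.

\begin{prop}\label{prop:factors}
(1) The composition factors in $\Wcal$ of an object $N\in\Wcal$ are defined over $L\la N\ra$.

(2) If $S,S'$ are simple objects of $\Wcal$ with $\Ext^1(S,S')\ne0$, then $L\la S\ra=L\la S'\ra$.

(3) The field $L\la S\ra$ is the same for all composition factors $S$ of $B$ in $\Wcal$, and it is different from $L$.
\end{prop}

\begin{proof}
(1) The group $\Aut(\Omega/L\la N\ra)$ permutes the finitely many composition factors, so Lemma~\ref{lem:field}(2) applies.

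(2) Suppose $S$ is not defined over $L\la S'\ra$. Then $S$ has five pairwise non-isomorphic conjugates under $\Aut(\Omega/L\la S'\ra)$. They are simple in $\Wcal$, and none of them is isomorphic to $S'$. Together with $S'$ they form a star, which is impossible. The other inclusion is symmetric.

(3) Since $B$ is indecomposable, its composition factors cannot be divided into two nonempty sets without extensions between them. So the first claim follows from (2). Now let $S$ be a simple subobject of $B$ in $\Wcal$. If $S$ were defined over $L$, it would embed in every copy of $B$, contradicting $h(S)=0$.
\end{proof}

\section{Simple objects in the torsionfree class}

We keep the assumptions of Section 3. Our goal is to show that the field in Proposition~\ref{prop:factors}(3) has transcendence degree one over $L$.

\begin{de}
A nonzero module $M\in\fc$ is \emph{$\fc$-simple} if $M/U\in\tc$ for every nonzero submodule $U$.
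\end{de}

These are the simple objects of the exact category $\fc$, as studied in \cite{En}. Every module outside $\tc$ has an $\fc$-simple quotient: take a nonzero quotient in $\fc$ of least dimension. A nonzero map from an $\fc$-simple module to a module in $\fc$ is injective.

\begin{lem}\label{lem:ext}
Every nonzero $M\in\fc$ satisfies $e^*(M)\ne0$.
\end{lem}

\begin{proof}
Let $M$ be a counterexample of least dimension. Since $M\notin\tc$, there is a nonzero map $u\colon M\to B$. We have $\im u\in\fc^*$, so $e^*(\ker u)=0$ by \eqref{eq:c}. As $\ker u\in\fc$, minimality forces $u$ to be injective. Now $\coker u\in\tc$, and $h^*(\coker u)=0$ by \eqref{eq:b}. Hence $M$ is the kernel of a map $B\to\coker u$ in $\Wcal$. By Proposition~\ref{prop:wide} we get $M\in\Wcal\subseteq\tc$, a contradiction.
\end{proof}

\begin{prop}\label{prop:up}
Every $\fc$-simple module $M$ is properly contained in an $\fc$-simple module $M'$ such that $M'/M$ is a quotient of $B$. In particular, $\beta(\fc)=0$, and there are $\fc$-simple modules of arbitrarily large dimension.
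\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext} there is a non-split exact sequence $0\to M\to E\to B\to0$. Since $e(B)=0$, we infer from \eqref{eq:a} that $h(E)\ge h(M)>0$. So $E$ has an $\fc$-simple quotient $M'$. The composition $M\to E\to M'$ is nonzero because $B\in\tc$, hence it is injective. It is not bijective, since the sequence does not split. Its cokernel is a quotient of $B$.

As $\fc\ne0$, iteration gives arbitrarily large $\fc$-simple modules. Finally, a nonzero $N\in\beta(\fc)$ would have an $\fc$-simple quotient $M$, and the map $N\to M\subset M'$ would have a nonzero cokernel in $\tc\cap\fc$.
\end{proof}

Over the Kronecker algebra, this yields a chain of preprojective modules, as in Ringel's construction \cite{Ri2}, cf.~\cite[Section 8]{AS}. Next we go in the opposite direction, in analogy with elementary modifications of vector bundles. Here the inclusion $\Wcal\subseteq\alpha(\tc)$ is essential.

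\begin{lem}\label{lem:kernel}
Let $u\colon M\to N$ be a nonzero map, where $M$ is $\fc$-simple, $N\in\Wcal$ and $\dim M>\dim N$. Then $\im u\in\Wcal$, and $\ker u$ is $\fc$-simple. If $N$ is simple in $\Wcal$, then $u$ is surjective.
\end{lem}

\begin{proof}
The module $K=\ker u$ is nonzero and lies in $\fc$. So $\im u\cong M/K$ lies in $\tc$, and as a submodule of $N$ it also lies in $\fc^*$. For a nonzero submodule $U\subseteq K$ we have $M/U\in\tc$. Since $N\in\alpha(\tc)$, the kernel $K/U$ of $M/U\to N$ lies in $\tc$. The last claim follows from the first.
\end{proof}

\begin{lem}\label{lem:down}
Let $S$ be a composition factor of $B$ in $\Wcal$, and let $M$ be an $\fc$-simple module with $h_S(M)\ne0$. Then there is an exact sequence
\begin{equation}\label{eq:down}
0\to K\to M\to S_1\oplus\dots\oplus S_n\to0
\end{equation}
where $\dim K\le\dim S$, and each $S_i$ is a copy of $S$ which is generic over $L\la M,S_1,\dots,S_{i-1}\ra$.
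\end{lem}

\begin{proof}
Choose an infinite sequence of such copies $S_i$, and nonzero maps $u_i\colon M\to S_i$. Since $S$ is not defined over $L$, the $S_i$ are pairwise non-isomorphic simple objects of $\Wcal$. Put $M_0=M$ and $M_i=M_{i-1}\cap\ker u_i$.

Suppose that $M_{i-1}$ is $\fc$-simple with $\dim M_{i-1}>\dim S$, and that $M/M_{i-1}\cong S_1\oplus\dots\oplus S_{i-1}$. Then $\Hom(M/M_{i-1},S_i)=0$, so $u_i$ is nonzero on $M_{i-1}$. By Lemma~\ref{lem:kernel} it maps $M_{i-1}$ onto $S_i$ with $\fc$-simple kernel $M_i$. Hence $M/M_i\cong S_1\oplus\dots\oplus S_i$. We stop at the first $n$ with $\dim M_n\le\dim S$.
\end{proof}

The next lemma says that, in the presence of two parameters, the isomorphism class of $K$ remembers something about each $S_i$. The reason is that a determinant vanishes in codimension one.

\begin{lem}\label{lem:det}
Suppose that $\td(S/L)\ge2$ in Lemma~\ref{lem:down}. Then none of $S_1,\dots,S_n$ is generic over $L'=L\la M,K\ra$.
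\end{lem}

\begin{proof}
Put $r=\td(S/L)$, and suppose that $S_i$ is generic over $L'$. Proposition~\ref{prop:factors}(2) shows $e_S(S_j)=0$ for all $j$. Applying \eqref{eq:a} to \eqref{eq:down}, we obtain
\[
\dim\Hom(K,S_i)=h_S(K)\le h_S(M)=\dim\Hom(M,S_i).
\]
The affine space $V=\Hom(K,M)$ is defined over $L'$. Let $m$ be its dimension, and consider
\[
Y=\{v\in V\mid \Hom(\coker v,S_i)\ne0\}.
\]
This is the set of all $v$ for which the induced map $\Hom(M,S_i)\to\Hom(K,S_i)$ is not injective. By the inequality above, $Y$ is either $V$ or the zero set of a determinant. So all its components have dimension at least $m-1$.

Let $U\subseteq V$ be the set of injective maps with cokernel in $\Wcal$. It is open. Indeed, a module $C$ lies in $\Wcal$ if and only if $\Hom(C,B')=0=\Hom(B'',C)$ for some copies $B',B''$ of $B$, and for fixed $B',B''$ this is an open condition. The inclusion $K\to M$ lies in $U\cap Y$, so $\dim(U\cap Y)\ge m-1$. We can therefore choose $v\in U\cap Y$ whose coordinates have transcendence degree at least $m-1$ over $L'\la S_i\ra$.

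Now $S_i$ is a composition factor of $\coker v$ in $\Wcal$. By Proposition~\ref{prop:factors}(1), it is defined over the algebraic closure of $L'(v)$. Hence
\[
m\ \ge\ \operatorname{trdeg}\big(L'(v)/L'\big)\ \ge\ \td(S_i/L')+m-1\ =\ r+m-1 .
\]
This contradicts $r\ge2$.
\end{proof}

\begin{thm}\label{thm:one}
Every composition factor $S$ of $B$ in $\Wcal$ satisfies $\td(S/L)=1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:factors}(3), the number $r=\td(S/L)$ is positive and independent of $S$. Suppose $r\ge2$.

Let $M$ be an $\fc$-simple module with $\dim M>\dim B$. Choose a copy $B'$ of $B$ generic over $L\la M\ra$, and a nonzero map $M\to B'$. By Lemma~\ref{lem:kernel} its image lies in $\Wcal$. So $M$ maps onto a composition factor $S'$ of $B'$, which is a copy of a composition factor $S$ of $B$. The fields $L\la B'\ra$ and $L\la M\ra$ are algebraically independent over $L$, and $L\la S'\ra\subseteq L\la B'\ra$. Thus $S'$ is generic over $L\la M\ra$, and $h_S(M)\ne0$.

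Consider the sequence \eqref{eq:down}. The field $L\la M,S_1,\dots,S_n\ra$ has transcendence degree $nr$ over $L\la M\ra$. On the other hand, $\td(S_i/L\la M,K\ra)\le r-1$ for all $i$ by Lemma~\ref{lem:det}. Therefore
\[
nr\le\td(K/L\la M\ra)+n(r-1).
\]
Since $\dim K\le\dim S\le\dim B$, we infer from \eqref{eq:bound} that $n\le\dim\Lambda\cdot(\dim B)^2$. Thus $\dim M\le(n+1)\dim B$ is bounded independently of $M$. This contradicts Proposition~\ref{prop:up}.
\end{proof}

\section{The number of parameters}

We now vary the field $L$. This exhibits every family of bricks over an algebra which is not strictly wild as a tower of one-parameter families.

\begin{thm}\label{thm:tower}
Assume that $\Lambda$ is not strictly wild. Let $B$ be a brick over $\Lambda_\Omega$, and put $p=\td(B/k)$. Then there are small fields and wide subcategories
\[
k=L_0\subset L_1\subset\dots\subset L_p=k\la B\ra,\qquad \lmod{\Lambda_\Omega}=\Wcal_0\supseteq\Wcal_1\supseteq\dots\supseteq\Wcal_p\ni B
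\]
with the following properties.
\begin{itemize}
\item[(i)] $L_j$ has transcendence degree $j$ over $k$, and the composition factors of $B$ in $\Wcal_j$ are defined over $L_j$.
\item[(ii)] For $j\ge1$, every composition factor of $B$ in $\Wcal_j$ has length at least two in $\Wcal_{j-1}$.
\end{itemize}
In particular, $B$ has length at least $2^p$.
\end{thm}

\begin{proof}
Statement (i) holds for $j=0$. Let $j<p$, and suppose that $L_j\subseteq k\la B\ra$ and $\Wcal_j$ are constructed. Then $B$ is not defined over $L_j$. Put $\Wcal_{j+1}=\Wcal(B,L_j)$ and $L_{j+1}=L_j\la S\ra$, where $S$ is a composition factor of $B$ in $\Wcal_{j+1}$. By Proposition~\ref{prop:factors} and Theorem~\ref{thm:one}, the field $L_{j+1}$ does not depend on $S$, is contained in $k\la B\ra$, and satisfies (i).

For $j\ge1$, every conjugate of $B$ over $L_j$ is also a conjugate over $L_{j-1}$. So $\Wcal_{j+1}\subseteq\Wcal_j$ by Definition~\ref{de:W}. For $j=0$ this inclusion is trivial. The composition factors of $S$ in $\Wcal_j$ are thus among those of $B$, so they are defined over $L_j$. As $S$ itself is not defined over $L_j$, it is not simple in $\Wcal_j$. This proves (ii).

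By (ii), the length of $B$ in $\Wcal_{j-1}$ is at least twice its length in $\Wcal_j$.
\end{proof}

\begin{thm}\label{thm:gap}
Exactly one of the following statements holds.
\begin{itemize}
\item[(i)] $\mu_\Lambda(d)\le\log_2 d$ for all $d\ge 1$.
\item[(ii)] $\Lambda$ is strictly wild, and there is $m$ such that $\mu_\Lambda(mn)\ge n^2+1$ for all $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
The two statements are incompatible. If $\Lambda$ is strictly wild, then (ii) holds by Lemma~\ref{lem:wild}. Otherwise, suppose $\br(\Lambda,d)\neq\emptyset$. By Lemma~\ref{lem:field}(3) there is a brick $B$ of dimension $d$ over $\Lambda_\Omega$ with $\td(B/k)\ge\mu_\Lambda(d)$. Theorem~\ref{thm:tower} gives $d\ge2^{\mu_\Lambda(d)}$.
\end{proof}

Let $\theta$ be an integral linear form on dimension vectors. A nonzero module $B$ is \emph{$\theta$-stable} if $\theta(B)=0$ and $\theta(U)<0$ for every proper nonzero submodule $U$. The $\theta$-stable modules form an open subset $Z$ of $\br(\Lambda,d)$, and their moduli space has dimension $\dim Z-d^2+1$, see \cite{Ki}. The $\Omega$-points of $Z$ are again $\theta$-stable, because having a submodule of a given dimension vector is a closed condition defined over $k$.

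\begin{thm}\label{thm:stable}
If $\Lambda$ is not strictly wild, then every moduli space of $\theta$-stable $\Lambda$-modules has dimension at most one.
\end{thm}

\begin{proof}
Let $B$ be a $\theta$-stable $\Lambda_\Omega$-module which is not defined over $k$. We use Sections 3 and 4 with $L=k$. By Lemma~\ref{lem:field}(3) and Theorem~\ref{thm:one}, it is enough to show that $B$ is simple in $\Wcal$.

Every nonzero $M\in\fc$ has a nonzero map to $B$, with kernel in $\fc$. By induction on the dimension, $\theta(M)\le0$ for all $M\in\fc$. In Proposition~\ref{prop:up} we have $\theta(M')\ge\theta(M)$, since $M'/M$ is a quotient of $B$. Hence there are an integer $c$ and arbitrarily large $\fc$-simple modules $M$ with $-c\le\theta(M)\le0$.

Given a large such $M$, choose a nonzero map to a copy of $B$ generic over $k\la M\ra$. If this map is not surjective, replace $M$ by its kernel, which is $\fc$-simple by Lemma~\ref{lem:kernel}. This raises $\theta(M)$ by at least one and lowers $\dim M$ by less than $\dim B$. It can happen at most $c$ times. So there are arbitrarily large $\fc$-simple modules $M$ with $-c\le\theta(M)\le0$ which map onto a copy of $B$ generic over $k\la M\ra$.

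Let $S$ be a simple quotient of $B$ in $\Wcal$. These modules $M$ satisfy $h_S(M)\ne0$, and Lemma~\ref{lem:down} gives $\theta(M)=\theta(K)+n\,\theta(S)$. Here $\theta(M)$ and $\theta(K)$ are bounded, while $n$ is unbounded. Thus $\theta(S)=0$, and $S=B$ by stability.
\end{proof}

\section{Algebras which are neither brick-tame nor strictly wild}

Theorem~\ref{thm:tower} suggests how a second parameter can arise: the members of a one-parameter family should be joined in pairs by double extensions. We arrange this with a twist.

Fix $q\in k\setminus\{0,1,-1\}$. For $n\ge1$, let $\Lambda_n$ be given by the quiver with two vertices $0,1$, two arrows $x_1,y_1\colon0\to1$, and loops $x_i,y_i$ at each vertex for $2\le i\le n$. We regard $x_i$ and $y_i$ as operators on a representation $M=M_0\oplus M_1$, and we write $V_i=kx_i+ky_i$. The relations are:
\begin{itemize}
\item[-] $vv'=0$ for all $v,v'\in V_i$;
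\item[-] $y_iv=q\,vy_i$ for all $v\in V_{i+1}$;
\item[-] all other pairs of generators with different indices commute.
\end{itemize}
Thus $\Lambda_1$ is the Kronecker algebra, and $\Lambda_2$ has dimension $12$. The ideal $J$ generated by the loops is nilpotent, and $\Lambda_n/J=\Lambda_1$.

For $n\ge2$ and $s\in k^\times$ we define a functor $\Phi_s\colon\lmod{\Lambda_{n-1}}\to\lmod{\Lambda_n}$. Number the generators of $\Lambda_{n-1}$ by $2,\dots,n$. Given a $\Lambda_{n-1}$-module $N=N_0\oplus N_1$, place the vector space $N$ at both vertices, and let $V_2,\dots,V_n$ act on it as they do on $N$. Let $x_1$ be the identity, and let $y_1$ be multiplication by $s$ on $N_0$ and by $qs$ on $N_1$. The relations are satisfied. Since $s\ne qs$, the functor $\Phi_s$ is fully faithful.

\begin{prop}\label{prop:classify}
Let $n\ge2$, and let $M$ be a brick over $\Lambda_n$ with $JM\ne0$. Then $M\cong\Phi_s(N)$ for some $s\in k^\times$ and some brick $N$ over $\Lambda_{n-1}$.
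\end{prop}

\begin{proof}
A \emph{twist} of a Kronecker module is obtained by multiplying the action of $y_1$ by a power of $q$. We index the tubes by $s\in k\cup\{\infty\}$, so that $y_1-sx_1$ is singular on the tube $s\in k$. Up to isomorphism, twisting fixes all indecomposable modules outside the tubes indexed by $k^\times$, and it permutes these tubes. Each loop is a $\Lambda_1$-homomorphism from a twist of $M$ to $M$.

\smallskip
\emph{Step 1. As a Kronecker module, $M$ lies in the tubes indexed by $k^\times$.} Put $A=M/JM$ and $K=\{z\in M\mid Jz=0\}$. A map $A\to K$ induces an endomorphism of $M$ which vanishes on $JM\ne0$. Hence $\Hom_{\Lambda_1}(A,K)=0$.

Each $J^iM/J^{i+1}M$ is a quotient of a sum of twists of $A$, and the last nonzero $J^iM$ lies in $K$. So there are indecomposable summands $A'$ of $A$ and $K'$ of $K$ such that some twist of $A'$ has a nonzero map to $K'$, while $\Hom(A',K')=0$. Then neither $A'$ nor $K'$ is fixed by twisting, so both lie in tubes indexed by $k^\times$.

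Every indecomposable preprojective module maps nontrivially to $K'$, so $A$ has no preprojective summand. This property is preserved by twists, quotients and extensions, so it holds for $M$. Likewise, $A'$ maps nontrivially to every indecomposable preinjective module, so $K$ has no nonzero preinjective submodule. The largest preinjective $\Lambda_1$-submodule $P$ of $M$ is stable under the loops. If $P\neq0$, then the last nonzero $J^iP$ is preinjective and lies in $K$. So $P=0$, and $M$ is regular.

The part of $M$ in the tubes $0,\infty$ and the part in the remaining tubes are $\Lambda_n$-submodules. The second is nonzero because $M$ maps onto $A'$. As $M$ is indecomposable, the first is zero.

\smallskip
\emph{Step 2. The operator $t=x_1^{-1}y_1$ is semisimple.} By Step 1, $x_1$ and $y_1$ are bijections $M_0\to M_1$. Identify $M_0=M_1=W$ by means of $x_1$. Then the endomorphisms of $M$ are the linear maps $W\to W$ commuting with $t$ and with $V_2,\dots,V_n$. Let $W_s$, $s\in k^\times$, be the generalized eigenspaces of $t$. We have $V_2W_s\subseteq W_{qs}$, and $V_iW_s\subseteq W_s$ for $i\ge3$. So the semisimple part of $t$ satisfies the same relations with the loops as $t$ does. The unipotent part of $t$ is therefore an endomorphism of $M$, and hence the identity.

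\smallskip
\emph{Step 3. There are exactly two eigenvalues.} Let $\Gamma$ be the local algebra generated by $V_3,\dots,V_n$. Each $W_s$ and each $V_2W_s$ is a $\Gamma$-module. Put $D=\{s\mid V_2W_s\ne0\}$. We claim that $D\cap qD=\emptyset$.

Suppose that $s$ and $s/q$ both lie in $D$. Since $V_2V_2=0$, the submodule $V_2W_{s/q}$ of $W_s$ is nonzero and proper. Choose a vector $w\neq0$ in its $\Gamma$-socle. Choose a nonzero linear form $\lambda$ on $W_s$ which vanishes on $V_2W_{s/q}$ and on the $\Gamma$-radical of $W_s$, and extend it by zero on the other eigenspaces. Then $z\mapsto\lambda(z)w$ is a nonzero endomorphism of $M$ which vanishes on $JM$. This contradiction proves the claim.

It follows that $M$ is the direct sum of the submodules given by $W_s\oplus W_{qs}$ for $s\in D$ and by $W_s$ for $s\notin D\cup qD$. Only one summand is nonzero. If it were of the second kind, then $W$ would be a brick over the local algebra $\Gamma$, hence one-dimensional, and $JM=0$. So $W=W_s\oplus W_{qs}$ with $V_2W_{qs}=0$. This means $M\cong\Phi_s(N)$ with $N_0=W_s$ and $N_1=W_{qs}$. Finally, $N$ is a brick because $\Phi_s$ is fully faithful.
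\end{proof}

\begin{thm}\label{thm:examples}
We have $\mu_{\Lambda_n}(d)\le n$ for all $d$, and $\mu_{\Lambda_n}(2^n)=n$. For $n\ge2$, the algebra $\Lambda_n$ is neither brick-tame nor strictly wild.
\end{thm}

\begin{proof}
The Kronecker bricks of a given dimension lie in finitely many families of dimension at most one. By Proposition~\ref{prop:classify} and induction, the bricks of a given dimension over $\Lambda_n$ lie in finitely many families of dimension at most $n$. So $\mu_{\Lambda_n}(d)\le n$, and $\Lambda_n$ is not strictly wild by Lemma~\ref{lem:wild}(2).

For $s\in k^\times$, let $B(s)$ be the Kronecker module of dimension vector $(1,1)$ with $x_1=1$ and $y_1=s$. Define recursively
\[
B(s_1,\dots,s_n)=\Phi_{s_1}\big(B(s_2,\dots,s_n)\big).
\]
This is a family of bricks of dimension $2^n$ over $(k^\times)^n$. For $n\ge 2$, the set of eigenvalues of $x_1^{-1}y_1$ is $\{s_1,qs_1\}$, which determines $s_1$ because $q^2\ne1$. As $\Phi_{s_1}$ is fully faithful, induction shows that the members of the family are pairwise non-isomorphic. Remark~\ref{rem:count} gives $\mu_{\Lambda_n}(2^n)\ge n$, and shows that $\Lambda_n$ is not brick-tame for $n\ge2$.
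\end{proof}

\begin{rem}
By Theorem~\ref{thm:stable}, the stable modules over $\Lambda_n$ depend on at most one parameter, although the bricks depend on $n$.

The converse of Theorem~\ref{thm:stable} fails. Modify $\Lambda_2$ by taking $V_2$ of dimension three. Then $\Phi_s$ embeds the representations of the quiver with three parallel arrows, so the new algebra is strictly wild. The proof of Proposition~\ref{prop:classify} applies unchanged. A module $\Phi_s(N)$ with $\dim N>1$ has dimension vector $(\dim N,\dim N)$ and a submodule of dimension vector $(1,1)$, so it is never stable. Hence all stable modules are Kronecker modules.
\end{rem}

Two points are not settled by our arguments.

\begin{ques}
Let $\Lambda$ be an algebra which is not strictly wild.
\begin{enumerate}
\item The bound $\log_2d$ is attained with a different algebra for each $d=2^n$. Can $\mu_\Lambda$ be unbounded for a single $\Lambda$?
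\item Are the one-dimensional components of the moduli spaces in Theorem~\ref{thm:stable} always rational, as they are for brick-tame algebras \cite{CC}?
\end{enumerate}
\end{ques}

\end{document}
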